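\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\title{A Diophantine criterion for dilates of the primes to be Poissonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Walker showed that for almost all $\alpha$ the fractional parts $\{\alpha p\}$, with $p$ prime, fail to have Poissonian pair correlations. We identify the Diophantine condition responsible. For every real $\alpha$, Poissonian pair correlations force $q^{-1}\varphi(q)^2(\log q)\|q\alpha\|\to\infty$. The converse holds outside a set of Hausdorff dimension at most $1/3$, and it holds for every $\alpha$ under a uniform Hardy--Littlewood conjecture.
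\end{abstract}
\maketitle

\section{Introduction}
Let $\mathcal A=(a_n)$ be an increasing sequence of natural numbers, and write $\|x\|$ for the distance from $x$ to the nearest integer. The spacings of $\alpha\mathcal A$ modulo $1$, on the scale of the average gap, are measured by
\[
F(\mathcal A,\alpha,s,N):=\frac1N\#\Big\{1\le i\ne j\le N:\ \|\alpha(a_i-a_j)\|\le \frac sN\Big\}.
\]
We call $\alpha\mathcal A$ \emph{Poissonian} if $F(\mathcal A,\alpha,s,N)\to2s$ as $N\to\infty$ for every $s>0$, as would happen for independent uniform random points.

For many sequences this holds for almost all $\alpha$. Rudnick and Sarnak \cite{RS} treated the $k$th powers with $k\ge2$. Aistleitner, Larcher and Lewko \cite{ALL} treated all sequences whose first $N$ terms have additive energy $O(N^{3-\delta})$, and Bloom and Walker \cite{BW} showed that $O(N^3/\log^CN)$ is enough, for some large $C$. At the other extreme, Larcher and Stockinger \cite{LS1} proved that energy of order $N^3$ rules out every $\alpha$. The sequence $\mathcal P=(p_n)$ of primes has energy of order $N^3/\log N$, and falls between these results.

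\begin{Theorem}[Walker \cite{Wa}]\label{walker}
For almost all $\alpha$, the sequence $\alpha\mathcal P$ is not Poissonian.
\end{Theorem}

This leaves the question of which $\alpha$, if any, behave differently. A conjecture of Larcher and Stockinger \cite{LS2} would imply that none do. That conjecture was disproved by Hauke, using rough numbers in place of primes. Here is a special case of his results.

\begin{Theorem}[Hauke \cite{Ha}]
Let $\mathcal A$ consist of the integers $n$ whose prime factors all exceed $\exp(\sqrt{\log n})$. Then $\alpha\mathcal A$ is Poissonian if $\alpha$ is badly approximable, and is not Poissonian if $\liminf q\sqrt{\log q}\,\|q\alpha\|=0$.
\end{Theorem}

Hauke conjectured that $\alpha\mathcal P$ is also Poissonian for every badly approximable $\alpha$, and indeed has Poissonian correlations of all orders. He noted that this would follow from a uniform Hardy--Littlewood conjecture. For pairs, we take the latter to be the assertion that
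\begin{equation}\label{HL}
\sum_{n\le x}\Lambda(n)\Lambda(n+h)=\fS(h)x+o(X)\quad\text{uniformly for }1\le h,x\le X,
\end{equation}
where
\[
\fS(h):=\prod_{p\mid h}\Big(1+\frac1{p-1}\Big)\prod_{p\nmid h}\Big(1-\frac1{(p-1)^2}\Big).
\]

We find the dividing line. It depends on the factorisation of the denominators of the good approximations to $\alpha$, as well as on their size. Put
\[
\cD:=\Big\{\alpha\in\mathbb R:\ \lim_{q\to\infty}\frac{\varphi(q)^2\log q}{q}\,\|q\alpha\|=\infty\Big\}.
\]

\begin{Theorem}[Main Theorem]\label{main}\leavevmode
\begin{enumerate}
\item[(i)] For every real $\alpha\notin\cD$, the sequence $\alpha\mathcal P$ is not Poissonian.
\item[(ii)] For every $\alpha\in\cD$ outside a set of Hausdorff dimension at most $1/3$, the sequence $\alpha\mathcal P$ is Poissonian.
\item[(iii)] If \eqref{HL} holds, then $\alpha\mathcal P$ is Poissonian if and only if $\alpha\in\cD$.
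\end{enumerate}
\end{Theorem}

Parts (i) and (ii) are unconditional. By Khintchine's theorem $\cD$ has measure zero, so (i) contains Theorem \ref{walker}. Since $\varphi(q)\gg q/\log\log q$, every badly approximable number lies in $\cD$. Thus (ii) proves the pair correlation case of Hauke's conjecture outside a set of dimension at most $1/3$. The exceptions are negligible even among the numbers with partial quotients $1$ and $2$, which have dimension $0.53\ldots$ \cite{Go}.

We have not been able to remove the exceptional set unconditionally. In particular, we do not prove that $\sqrt2\,\mathcal P$ is Poissonian.

Throughout, $X$ is large, $\cL=\log X$, $e(x)=e^{2\pi ix}$, $\tau$ is the divisor function, and $\psi(h)=|h|/\varphi(|h|)$. Note that $\fS(h)\le\psi(h)$. We abbreviate $F(\mathcal P,\alpha,s,N)$ to $F(s,N)$.

\section{Proof of Theorem \ref{main}}
Here is an outline. If $\alpha\notin\cD$, a good rational approximation either leaves a gap in the set of spacings or makes too many exponential sums large. If $\alpha\in\cD$, the differences $h=p_i-p_j$ counted by $F(s,N)$ come from about $\log N$ points of a planar lattice, and we show that $\fS(h)$ has mean one over them. It remains to ensure that the Hardy--Littlewood asymptotic holds at most of these points. Two independent lattice points determine $\alpha$ to within about $N^{-2}$. So a set of $N^{1/3+\eps}$ exceptional differences should cost dimension $1/3+\eps$.

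The main tool is the following result, which is proved in Section \ref{pairs-section}.

\begin{Theorem}\label{pairs}
Fix $0<\eps<1/100$, $A\ge1$, and a smooth $w:\mathbb R\to[0,1]$ with compact support in $(0,1)$. Put $\Lambda_w(n)=\Lambda(n)w(n/X)$. For all large $X$ there are sets of integers $\cE\subset[-X,X]$ and $\cR\subset[\cL^A,X]$, with
\[
|\cE|\le X^{1/3+\eps},\qquad |\cR\cap[1,R]|\le R^{\eps}\quad(R\ge1),
\]
having the following property. If $X/\cL\le|h|\le X$, $h\notin\cE$, and no element of $\cR$ divides $h$, then
\begin{equation}\label{asymp}
\sum_n\Lambda_w(n)\Lambda_w(n+h)=\fS(h)\int w\Big(\frac xX\Big)w\Big(\frac{x+h}X\Big)dx+O\Big(\frac X\cL\Big).
\end{equation}
\end{Theorem}

We also use the upper bound sieve \cite[Corollary 3.14]{MV07}: for $h\ne0$ and any interval $I$ of length $y\ge2$,
\begin{equation}\label{sieve}
\#\{p\in I:\ p+h\text{ is prime}\}\ll\psi(h)\,y/\log^2y.
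\end{equation}

\begin{Lemma}\label{div}
If $1\le n\le X^2$, then $\psi(n)\ll\sum_{d\mid n,\ d\le\cL^{1/4}}\mu^2(d)/d$.
\end{Lemma}
\begin{proof}
Let $y=\cL^{1/12}$, and let $P$ be the product of the primes $p\le y$ dividing $n$. The reciprocals of the other prime factors of $n$ have bounded sum, so $\psi(n)\ll\sum_{d\mid P}1/d$. Choose $d\mid P$ with probability proportional to $1/d$. The mean of $\log d$ is $\sum_{p\mid P}(\log p)/(p+1)\le\log y+O(1)$. By Markov's inequality, $d\le y^3$ with probability at least $1/2$.
\end{proof}

We begin with the necessity of the condition.

\begin{Proposition}\label{nec}
If $\alpha\mathcal P$ is Poissonian, then $\alpha\in\cD$.
\end{Proposition}
\begin{proof}
Certainly $\alpha$ is irrational, as otherwise $F(s,N)\gg N$. Suppose that $\alpha\notin\cD$. Then for some $C>0$ there are fractions $a/q$, with $q\to\infty$, such that
\[
\alpha=\frac aq+\theta,\qquad|\theta|\le\frac C{\varphi(q)^2\log q}.
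\]
This inequality survives reduction to lowest terms, so we take $(a,q)=1$. Passing to a subsequence, $R:=q/\varphi(q)$ is either bounded or tends to infinity.

If $R$ is bounded, take $N=\lfloor\delta q\rfloor$, with $\delta>0$ a constant so small that $|\theta|p_N<1/(4q)$. Then no $\|\alpha(p_i-p_j)\|$ with $i,j\le N$ lies in $[1/(4q),3/(4q)]$. Hence $F(\delta/3,N)=F(2\delta/3,N)$ for large $q$, a contradiction.

If $R\to\infty$, we bound a variance from below by its major arcs, in the spirit of Bombieri and Davenport \cite{BD}. Let $P_N(x)=\sum_{i\le N}e(p_ix)$. For $N>2s$, Fourier expansion gives
\[
\sum_{i,j\le N}\Big(1-\frac Ns\|\alpha(p_i-p_j)\|\Big)_+=\frac sN\sum_{k\in\mathbb Z}\Big(\frac{\sin(\pi sk/N)}{\pi sk/N}\Big)^2|P_N(k\alpha)|^2.
\]
The left side is $N+Ns^{-1}\int_0^sF(u,N)\,du=N(1+s+o(1))$, and the term $k=0$ on the right is $sN$. Taking $s=1/(2t)$, we find that for each fixed $t>0$ and all large $N$,
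\begin{equation}\label{fejer}
\sum_{1\le k\le tN}|P_N(k\alpha)|^2\le\Big(\frac{\pi^2}4+o(1)\Big)tN^2\le3tN^2.
\end{equation}

Fix a large integer $K$, and put $N=K\varphi(q)$ and $t=1/(100CK^2)$. Then $|k\theta|p_N\le1/50$ for $1\le k\le tN$. Consider the integers $k=jq/d$, where
\[
d\mid q,\quad\mu^2(d)=1,\quad R<d\le\log q,\quad(j,d)=1,\quad1\le j\le tKd/R.
\]
They are distinct and at most $tN$. Since $k\alpha=ja/d+k\theta$, the Siegel--Walfisz theorem and partial summation give
\[
P_N(k\alpha)=\frac{\mu(d)}{\varphi(d)}\int_2^{p_N}\frac{e(k\theta x)}{\log x}dx+O\Big(\frac N{\log^2N}\Big),
\]
so $|P_N(k\alpha)|\ge N/(2\varphi(d))$. For each $d$ there are $tK\varphi(d)/R+O(\tau(d))$ values of $j$. By \eqref{fejer}, and Lemma \ref{div} with $X=q$,
\[
12t\ge\frac{tK}R\sum_{\substack{d\mid q\\R<d\le\log q}}\frac{\mu^2(d)}{\varphi(d)}-O(R^{-1/2})\ge\frac{tK}R\big(cR-O(\log R)\big)-O(R^{-1/2}),
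\]
with $c>0$ absolute. In the limit $cK\le12$, which is false for large $K$.
\end{proof}

Now let $\alpha\in\cD$, and consider the lattice
\[
\Gamma=\Big\{\Big(\frac hX,\frac{X(h\alpha-b)}{\cL}\Big):\ h,b\in\mathbb Z\Big\},
\]
of covolume $1/\cL$. Write $h(v)$ for the integer $h$ belonging to $v\in\Gamma$. Fix $Y\ge2$, and let $V$ be the set of non-zero points of $\Gamma$ in $[-Y,Y]^2$. For large $X$, the map $v\mapsto h(v)$ is injective and non-zero on $V$. In the next two propositions the implied constants may depend on $Y$, and the $o(\cdot)$ terms may depend on all fixed quantities, including $\alpha$.

Choose a reduced basis $e_1,e_2$ of $\Gamma$, so that
\[
|e_1|\le|e_2|,\qquad|e_1||e_2|\asymp1/\cL,\qquad|me_1+ke_2|\asymp|m||e_1|+|k||e_2|.
\]
The integers $q=h(e_1)$ and $q'=h(e_2)$ are coprime. As $|e_1|\ll\cL^{-1/2}$, we may assume that $0<q\le X$. Also $\|q\alpha\|\to0$, so $q\to\infty$. Put $K=\cL|e_1|$. Multiplying the coordinates of $e_1$ gives $K^2\ge q(\log q)\|q\alpha\|$. Since $\alpha\in\cD$, we conclude that
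\begin{equation}\label{K}
K/\psi(q)\to\infty,\qquad K\ll\cL^{1/2},\qquad|e_2|\asymp1/K\to0.
\end{equation}
Each $v\in V$ has the form $me_1+ke_2$ with $m\ll\cL/K$ and $k\ll K$, and then $h(v)=mq+kq'$. In particular $|V|\ll\cL$. Let $V_0$ and $V_1$ be the parts of $V$ with $k=0$ and $k\ne0$ respectively.

The following extends to all of $\cD$ the averaging of the singular series that was carried out in \cite{Ha} for badly approximable $\alpha$.

\begin{Proposition}\label{mean}
Let $\alpha\in\cD$ and $X\to\infty$.
\begin{enumerate}
\item[(a)] Uniformly for $V'\subset V$, we have $\sum_{v\in V'}\psi(h(v))\ll(\cL|V'|)^{1/2}+o(\cL)$.
\item[(b)] If $\Phi$ is a fixed Riemann integrable function on $[-Y,Y]^2$, then
\[
\frac1\cL\sum_{v\in V}\fS(h(v))\Phi(v)\to\int\Phi.
\]
\end{enumerate}
\end{Proposition}
\begin{proof}
Since $\psi(mq)\le\psi(m)\psi(q)$, it follows from \eqref{K} that
\begin{equation}\label{V0}
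\sum_{v\in V_0}\psi(h(v))\ll\psi(q)\cL/K=o(\cL).
\end{equation}
If $v\in V_1$ and $d\mid h(v)$, then $g=(d,q)$ divides $k$, and $k$ determines $m$ modulo $d/g$. So
\begin{equation}\label{count}
\#\{v\in V_1:\ d\mid h(v)\}\ll\frac Kg\Big(\frac{\cL g}{Kd}+1\Big)\ll\frac\cL d+\cL^{1/2}.
\end{equation}
With Lemma \ref{div} this gives
\begin{equation}\label{second}
\sum_{v\in V_1}\psi(h(v))^2\ll\cL\sum_{d_1,d_2\le\cL^{1/4}}\frac1{d_1d_2[d_1,d_2]}\ll\cL,
\end{equation}
and (a) follows by Cauchy--Schwarz.

For (b), fix $y\ge2$, and let $\fS_y(h)\le\psi(h)$ be the part of the product $\fS(h)$ with $p\le y$. The function $\fS_y(h(v))$ has mean one and is periodic modulo $(\prod_{p\le y}p)\Gamma$. By \eqref{K} this sublattice has a fundamental domain of diameter $o(1)$. So (b) holds with $\fS_y$ in place of $\fS$. Moreover
\[
|\fS(h)-\fS_y(h)|\ll\psi(h)\min\big(1,\,y^{-1}+\sigma_y(h)\big),\qquad\sigma_y(h):=\sum_{p\mid h,\ p>y}\frac1p.
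\]
Primes $p>\cL$ contribute $O(1/\log\cL)$ to $\sigma_y(h(v))$, so \eqref{count} gives $\sum_{V_1}\sigma_y(h(v))\ll\cL/y+o(\cL)$. By \eqref{V0}, \eqref{second} and Cauchy--Schwarz,
\[
\sum_{v\in V}|\fS(h(v))-\fS_y(h(v))|\ll\cL y^{-1/2}+o(\cL).
\]
Now let $y\to\infty$.
\end{proof}

In the setting of Theorem \ref{pairs}, call $h$ \emph{exceptional} if $|h|<X/\cL$, or $h\in\cE$, or $h$ has a divisor in $\cR$. There may be $X^{1-o(1)}$ integers $|h|\le X$ of the last kind. However, very few lattices can contain many of them.

\begin{Proposition}\label{dimension}
Fix $\eps,A,w$ as in Theorem \ref{pairs}, with $A\ge2/\eps$, and let $X\to\infty$ along a fixed geometric progression. There is a set $\Omega$ of Hausdorff dimension at most $1/3+\eps$, independent of $Y$, such that for $\alpha\in(\cD\cap[0,1])\setminus\Omega$,
\[
\#\{v\in V:\ h(v)\text{ is exceptional}\}\ll_Y\cL/A+o(\cL).
\]
\end{Proposition}
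\begin{proof}
For integers $h_1,h_2\in[-X,X]$, let $I(h_1,h_2)$ be the set of $\alpha\in[0,1]$ for which there are integers $b_1,b_2$ with
\[
|h_i\alpha-b_i|\le\cL^2/X,\qquad \ell:=h_1b_2-h_2b_1\ne0.
\]
Suppose that this set is non-empty, and that $|h_1|\ge|h_2|$, say. Then $1\le|\ell|\le2|h_1|\cL^2/X$. Hence $|h_1|\ge X/(2\cL^2)$ and $(h_1,h_2)\le|\ell|\le2\cL^2$. Also $\ell$ determines $b_1$ modulo $h_1/(h_1,h_2)$. Therefore $I(h_1,h_2)$ is covered by $O(\cL^4)$ intervals of length $O(\cL^4X^{-2})$.

Put $G=\lfloor\log\cL\rfloor$. By a \emph{certificate} for a pair of coprime integers $u,u'\in[-X,X]$ we mean a finite sequence of integer triples $(r_i,m_i,k_i)$ such that
\begin{gather*}
r_i\in\cR,\qquad|m_i|,|k_i|\le\cL,\qquad1\le\gcd(m_i,k_i)\le G,\qquad r_i\mid m_iu+k_iu',\\
\prod_ir_i\le X^7,\qquad\operatorname{lcm}_i\,r_i\ge X^3.
\end{gather*}
If $u,u'$ and $\tilde u,\tilde u'$ share a certificate, put $\ell=u\tilde u'-u'\tilde u$. Each $r_i$ divides $m_i\ell$ and $k_i\ell$, and hence $G!\,\ell$. As $|G!\,\ell|<X^3$, we have $\ell=0$, and the two pairs agree up to sign. Now $\sum_{r\in\cR}r^{-3\eps}\ll\cL^{-2A\eps}\le\cL^{-4}$. So, by Rankin's trick, the set $\mathcal G$ of pairs with a certificate satisfies
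\[
|\mathcal G|\le2X^{21\eps}\sum_{j\ge1}\Big(9\cL^2\sum_{r\in\cR}r^{-3\eps}\Big)^j\ll X^{21\eps}.
\]
Let $\Omega$ be the set of $\alpha$ which, for infinitely many $X$ in the progression, lie in some $I(h_1,h_2)$ with $(h_1,h_2)\in\cE^2\cup\mathcal G$. There are $O(X^{2/3+2\eps})$ such pairs, so our coverings show that $\dim_H\Omega\le1/3+\eps$.

Let $\alpha\in(\cD\cap[0,1])\setminus\Omega$, and let $X$ be large. Since $|e_2|\to0$, only $o(\cL)$ points of $V$ have $|h(v)|<X/\cL$. The points with $h(v)\in\cE$ lie on one line through the origin, so they number $O(\cL/K)=o(\cL)$. We also discard $V_0$, and the points $me_1+ke_2\in V_1$ with $\gcd(m,k)>G$. The latter number $\ll\sum_{g>G}\cL/g^2=o(\cL)$. Let $V_2$ be what remains.

The points with $d\mid h(v)$ form a lattice of covolume $d/\cL$. Either $O(\cL/d)$ of them lie in $[-Y,Y]^2$, or all those in the square lie on a line through the origin. Such a line contains at most $2G$ points of $V_2$. Hence, for any positive integer $n\le X^6$,
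\[
\sum_{v\in V_2}\log\gcd(h(v),n)\ll\sum_{d\mid n}\Lambda(d)\Big(\frac\cL d+G\Big)\ll\cL\log\cL.
\]
So at most $C_Y\cL/A$ points of $V_2$ have $\gcd(h(v),n)>\cL^{A/2}$.

Suppose that $h(v)$ has a divisor in $\cR$ for more than $C_Y\cL/A$ points $v\in V_2$. As long as $r_1\cdots r_{i-1}\le X^6$, we can then choose $m_ie_1+k_ie_2\in V_2$, and $r_i\in\cR$ dividing $m_iq+k_iq'$, with
\[
\gcd\big(r_i,\operatorname{lcm}(r_1,\dots,r_{i-1})\big)\le\cL^{A/2}\le r_i^{1/2}.
\]
Stop when the product of the $r_i$ first exceeds $X^6$. It is then at most $X^7$, and the least common multiple is at least $\prod r_i^{1/2}\ge X^3$. Thus $(q,q')\in\mathcal G$. But $\alpha\in I(q,q')$, so this is impossible for large $X$.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Proposition \ref{nec}. For (ii), we may restrict to $[0,1]$ by periodicity. Fix $0<\eps<1/100$. For each integer $J\ge1/\eps$, put $\delta=1/J$ and $A=J^2$, choose $w$ equal to $1$ on $[\delta,1-\delta]$, and let $X$ run through the powers of $1+\delta$. Proposition \ref{dimension} supplies a set $\Omega_J$, and $\bigcup_J\Omega_J$ has dimension at most $1/3+\eps$. Let $\alpha\in\cD$ lie outside this union. Fix $s>0$ and a large $J$, and take $Y=2+2s$.

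Given a large $N$, choose $X$ with $X\le p_N<(1+\delta)X$. Then $N=(1+O(\delta))X/\cL$. If $r_N(h)$ counts the solutions of $p_i-p_j=h$ with $i,j\le N$, then
\[
F(s,N)=\frac1N\sum_{\substack{v=(v_1,v_2)\in V\\|v_2|\le sX/(N\cL)}}r_N(h(v)).
\]
By \eqref{sieve} we have $r_N(h)\ll\psi(h)X/\cL^2$, and the solutions involving a prime outside $[\delta X,(1-\delta)X]$ number $O(\delta\psi(h)X/\cL^2)$. Together with \eqref{asymp}, this shows that
\[
r_N(h)=\frac X{\cL^2}\Big(\fS(h)\Big(1-\frac{|h|}X\Big)_++O(\delta\psi(h))\Big)
\]
for every non-exceptional $h$, with an absolute implied constant once $N$ is large enough. By Propositions \ref{mean}(a) and \ref{dimension}, the sum of $\psi(h(v))$ is $O_s(\cL)$ over all of $V$, and $O_s(\delta\cL)+o(\cL)$ over the exceptional points. Apply Proposition \ref{mean}(b) to the functions $(1-|v_1|)_+\mathbf 1_{|v_2|\le s(1\pm C\delta)}$, with $C$ a suitable absolute constant. We obtain
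\[
\limsup_{N\to\infty}|F(s,N)-2s|\ll_s\delta.
\]
Letting $J\to\infty$ shows that $\alpha\mathcal P$ is Poissonian. As $\eps$ was arbitrary, (ii) follows.

Under \eqref{HL}, partial summation gives \eqref{asymp} with error $o(X)$ for all $0<|h|\le X$. The same argument then applies to every $\alpha\in\cD$, with no exceptional points. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{pairs}}\label{pairs-section}
We use the circle method. The major arcs surround the fractions whose denominator is small, or is a small multiple of the conductor of an $L$-function with a zero near the $1$-line. Such a zero matters only when its conductor nearly divides $h$. This idea is due to Montgomery and Vaughan \cite{MV75}. It was developed by Pintz \cite{Pi}, whose minor arcs leave $X^{3/5+\eps}$ exceptions.

Li and Liu \cite{LL} reach the exponent $1/2$ for the exceptional set of prime differences by using a zero-free half-plane, such as the one in the preprint \cite{OA}. We do not use such a half-plane, although it would allow us to take $\cR$ empty. For shifts filling an interval, the analogue of our minor arc estimate is due to Mikawa \cite{Mi}, and his exponent $1/3$ was lowered to $8/33$ in \cite{MRT}. Here the set of shifts is arbitrary, and the following proposition deals with this.

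Write $f\lessapprox g$ if $f\ll_\kappa X^\kappa g$ for every $\kappa>0$. A quantity is \emph{negligible} if it is $O_C(X^{-C})$ for every $C$. Implied constants may depend on $\eps$, $A$ and $w$. For $f\in\ell^2(\mathbb Z)$ put $\hat f(\theta)=\sum f(n)e(n\theta)$ and $T_tf(n)=f(n+t)$.

\begin{Proposition}\label{bilinear}
Let $M\ge4$, and let $\cH\subset[-X,X]$ be a set of $H\ge M$ integers. Let $b,g\in\ell^2(\mathbb Z)$, let $|a_m|\le1$, and put
\[
\Delta=\max_{1\le u\le16X/M}\int_{\|u\theta\|\le1/M}|\hat g(\theta)|^2d\theta,
\]
where $u$ is an integer and $\theta\in\mathbb R/\mathbb Z$. Then
\[
\frac1H\sum_{h\in\cH}\Big|\sum_{M/4\le m\le4M}\sum_na_mb_ng(mn+h)\Big|\lessapprox M^{1/2}\|b\|_2\|g\|_2^{1/2}\Big(\Delta+\frac MH\|g\|_2^2\Big)^{1/4}.
\]
\end{Proposition}
\begin{proof}
Unless otherwise stated, $m$ runs over $[M/4,4M]$. Choose unimodular $\omega_h$ to remove the absolute values, and define bounded operators on $\ell^2(\mathbb Z)$ by
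\[
A_mf(n)=\frac1H\sum_{h\in\cH}\omega_hf(mn+h).
\]
With $B=\sum_ma_mA_mg$, the sum to be estimated is at most $\|b\|_2\|B\|_2$. Put $Q=\sum_m\|A_m^*B\|_2^2$. Then
\begin{equation}\label{B}
\|B\|_2^2=\sum_ma_m\langle g,A_m^*B\rangle\ll M^{1/2}\|g\|_2Q^{1/2}.
\end{equation}
A direct computation shows that
\[
\sum_mA_mA_m^*=\sum_{|t|\le8X/M}k(t)T_t,\qquad k(t)=\frac1{H^2}\sum_m\sum_{\substack{h,h'\in\cH\\h-h'=mt}}\omega_h\overline{\omega_{h'}}.
\]
We have $k(t)\ll M/H$. Also $\sum_t|k(t)|\ll M/H+\max_{1\le j\le2X}\tau(j)\lessapprox1$.

For every integer $m$ put $g_m=\sum_tk(t)T_{mt}g$. Since $T_tA_m=A_mT_{mt}$, expanding $B$ a second time gives
\[
Q=\Big\langle\sum_tk(t)T_tB,\,B\Big\rangle=\sum_ma_m\langle g_m,A_m^*B\rangle\le\Big(\sum_m\|g_m\|_2^2\Big)^{1/2}Q^{1/2}.
\]
Take a Schwartz function $\Phi\ge\mathbf 1_{[0,4]}$ whose Fourier transform is supported in $[-1,1]$. By Poisson summation, $\sum_{m\in\mathbb Z}\Phi(m/M)e(m\xi)\ll M\mathbf 1_{\|\xi\|\le1/M}$. So Parseval's identity gives
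\begin{align*}
Q\le\sum_{m\in\mathbb Z}\Phi\Big(\frac mM\Big)\|g_m\|_2^2&\ll M\sum_{t,t'}|k(t)k(t')|\int_{\|(t-t')\theta\|\le1/M}|\hat g(\theta)|^2d\theta\\
&\lessapprox M\Big(\Delta+\frac MH\|g\|_2^2\Big),
\end{align*}
the two terms coming from $t\ne t'$ and $t=t'$. Insert this into \eqref{B}.
\end{proof}

To control $\Delta$ we need two zero-density theorems. Let $N(\sigma,T,\chi)$ count the zeros $\rho=\beta+i\gamma$ of $L(\cdot,\chi)$ with $\beta\ge\sigma$ and $|\gamma|\le T$. For $1/2\le\sigma\le1$, $T\ge2$ and $\kappa>0$,
\begin{align}
\sum_{\chi\bmod q}N(\sigma,T,\chi)&\ll_\kappa(qT)^{12(1-\sigma)/5+\kappa},\label{huxley}\\
\sum_{r\le R}\ \sum_{\substack{\chi\bmod r\\\text{primitive}}}N(\sigma,T,\chi)&\ll(R^2T)^{3(1-\sigma)}\log^{14}(RT).\label{montgomery}
\end{align}
The first is due to Huxley \cite{Hu}, and the second follows from \cite[Theorem 12.2]{Mo}.

For fixed $0<\eta<1/2$, let $\cZ(\eta)$ consist of the pairs $z=(\chi,\rho)$ in which $\chi$ is primitive of conductor $r\le X$, and $\rho$ is a zero of $L(\cdot,\chi)$ with $\beta\ge1-\eta$ and $|\gamma|\le X$. These are counted with multiplicity and given the sign $\nu_z=-1$. We also include the pole of $\zeta$, as the pair $z_0=(1,1)$ with $r=1$ and $\nu_{z_0}=1$. By \eqref{montgomery},
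\begin{equation}\label{few}
\#\{z\in\cZ(\eta):\ r\le R,\ |\gamma|\le R\}\ll_\eta R^{10\eta}\qquad(R\ge1).
\end{equation}

Put $S=\widehat{\Lambda_w}$ and $U=X^{0.81}$. For $q\le U$, let $\fM_q$ be the union of the disjoint arcs
\[
\{a/q+\xi:\ |\xi|\le\Xi_q\},\qquad(a,q)=1,\qquad\Xi_q=U/(qX).
\]
On these arcs define
\[
S_{q,\eta}\Big(\frac aq+\xi\Big)=\frac1{\varphi(q)}\sum_{\substack{z\in\cZ(\eta)\\r\mid q}}\nu_zG_q(\bar\chi)\chi(a)I_\rho(\xi),\qquad I_\rho(\xi)=\int w\Big(\frac xX\Big)x^{\rho-1}e(x\xi)\,dx.
\]
Here $G_q(\bar\chi)$ is the Gauss sum of the character modulo $q$ induced by $\bar\chi$, so $|G_q(\bar\chi)|\le r^{1/2}$. Let $r^*\le q$ be the largest conductor in the sum. Since $\int_{\mathbb R}|I_\rho|^2\ll X$, the triangle inequality and \eqref{few} give, for each $a$,
\begin{equation}\label{onearc}
\int_{|\xi|\le\Xi_q}|S_{q,\eta}(a/q+\xi)|^2d\xi\ll_\eta X^{1+20\eta}r^*/\varphi(q)^2.
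\end{equation}

\begin{Lemma}\label{approx}
For $q\le U$ we have $\int_{\fM_q}|S-S_{q,\eta}|^2\ll_\eta X^{1-\eta/32}$.
\end{Lemma}
\begin{proof}
For bounded $\sigma$ and any $j\ge0$, integration by parts gives
\[
I_{\sigma+it}(\xi)\ll_jX^\sigma\Big(\frac{1+X|\xi|}{1+|t|}\Big)^j.
\]
Let $\chi$ be primitive of conductor $r\mid q$, and let $|\xi|\le\Xi_q$. Applying Mellin inversion and moving the contour to real part $-1/2$, we obtain
\[
\sum_n\Lambda_w(n)\chi(n)e(n\xi)=\mathbf 1_{r=1}I_1(\xi)-\sum_\rho I_\rho(\xi)+O(X^{1/2}),
\]
where $\rho$ runs over the non-trivial zeros. Those with $|\gamma|>X^{0.82}/q$ make a negligible contribution, both here and in $S_{q,\eta}$.

Expand $e(an/q)$ in characters modulo $q$. The prime powers not coprime to $q$ change $S$, and each character sum, by $O(\cL^2)$. By orthogonality in $a$,
\[
\int_{\fM_q}|S-S_{q,\eta}|^2\lessapprox U+\sum_{\chi\bmod q}\int_{\mathbb R}\Big|{\sum_\rho}'I_\rho(\xi)\Big|^2d\xi,
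\]
where the dash restricts to $0<\beta<1-\eta$ and $|\gamma|\le X^{0.82}/q$. By Plancherel's theorem,
\[
\int_{\mathbb R} I_\rho\overline{I_{\rho'}}\ll X^{\beta+\beta'-1}(1+|\gamma-\gamma'|)^{-2}.
\]
Each $L$-function has $O(\cL)$ of these zeros per unit of height. So the sum over $\chi$ is $\lessapprox\sum_\chi\sum_\rho'X^{2\beta-1}$. The zeros with $\beta<1/2$ contribute $\lessapprox X^{0.82}$. By \eqref{huxley}, the others contribute
\[
\lessapprox\max_{\eta\le\lambda\le1/2}X^{1-2\lambda+0.82\cdot2.4\lambda}=X^{1-0.032\eta}.
\]
As $0.032>1/32$, the lemma follows.
\end{proof}

Now set
\[
\eta_2=\eps/200,\qquad\eta_1=\eta_2/10^4,\qquad D=X^{21\eta_1}.
\]
Let $\cQ$ be the set of integers $rd\le U$, where $r$ is a conductor occurring in $\cZ(\eta_1)$ and $1\le d\le D$. It contains all $q\le D$, and $|\cQ|\ll X^{31\eta_1}$. Put $\fM=\bigcup_{q\in\cQ}\fM_q$, and let $\fm$ be its complement in $\mathbb R/\mathbb Z$.

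\begin{Proposition}\label{minor}
Let $\cE$ be the set of integers $|h|\le X$ with $|\int_\fm|S(\theta)|^2e(-h\theta)\,d\theta|>X/\cL$. Then $|\cE|\le X^{1/3+\eps}$ for large $X$.
\end{Proposition}
\begin{proof}
Define $g$ by $\hat g=S\mathbf 1_\fm$. Then $\|g\|_2^2\lessapprox X$, and the integral equals $\sum_n\Lambda_w(n)g(n+h)$.

If $q\le U$ and $q\notin\cQ$, then $r^*<q/D$ in \eqref{onearc} with $\eta=\eta_1$. With Lemma \ref{approx} this gives $\int_{\fM_q}|S|^2\ll X^{1-\eta_1/32}$. The set $\{\theta:\|u\theta\|\le U/X\}$ is covered by the $\fM_q$ with $q\mid u$, so
\begin{equation}\label{Delta}
\int_{\|u\theta\|\le U/X}|\hat g(\theta)|^2d\theta\lessapprox X^{1-\eta_1/32}\qquad(1\le u\le U).
\end{equation}

Let $\cH\subset[-X,X]$ be any set of $H\ge X^{1/3+\eps}$ integers. It suffices to prove that, for $f=\Lambda_w$ and some $c=c(\eps)>0$,
\begin{equation}\label{goal}
\frac1H\sum_{h\in\cH}\Big|\sum_nf(n)g(n+h)\Big|\ll X^{1-c}.
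\end{equation}
On $[1,X]$, Heath-Brown's identity \cite{HB} reads
\[
\Lambda=\sum_{j=1}^3(-1)^{j-1}\binom3j(\mu\mathbf 1_{[1,X^{1/3}]})^{*j}*1^{*(j-1)}*\log.
\]
Apply smooth dyadic partitions of unity, and pad with factors $\mathbf 1_{\{1\}}$. It is then enough to prove \eqref{goal} for $O(\cL^6)$ functions
\[
f(n)=w(n/X)(f_1*\cdots*f_6)(n).
\]
Here $f_i\ll\cL$ is supported on $[N_i/2,2N_i]$, with $N_1\ge\dots\ge N_6\ge1$ and $\prod N_i\asymp X$. If $N_1>2X^{1/3}$, then $f_1$ is smooth and $f_1^{(j)}\ll_j\cL N_1^{-j}$.

\emph{Case 1: $N_1\le2X^{1/3}$.} If $N_1\ge X^{1/5}$, put $M=N_1$ and $a=f_1$. Otherwise put $M=N_5N_6$ and $a=f_5*f_6$. Either way $X^{1/5}\ll M\ll X^{1/3}$. Let $b$ be the convolution of the other factors, so that $a_m\lessapprox1$ and $\|b\|_2^2\lessapprox X/M$. Separate the variables in $w(mn/X)$ by Mellin inversion. Since $16X/M\le U$, Proposition \ref{bilinear} and \eqref{Delta} show that the left side of \eqref{goal} is
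\[
\lessapprox X(X^{-\eta_1/32}+X^{-\eps})^{1/4}.
\]

\emph{Case 2: $N_1>2X^{1/3}$.} Now $a=f_2*\cdots*f_6$ is supported on $m\asymp X/N_1\ll X^{2/3}$. In terms of Ramanujan sums, $\mathbf 1_{m\mid n}=m^{-1}\sum_{q\mid m}c_q(n)$. Hence
\[
f(n)=\sum_{q\ll X^{2/3}}c_q(n)\Psi_q(n),\qquad\Psi_q(x)=w\Big(\frac xX\Big)\sum_{m\equiv0\,(q)}\frac{a_m}mf_1\Big(\frac xm\Big).
\]
For each fixed $j$ we have $\Psi_q^{(j)}\lessapprox q^{-1}X^{-j}$, and so $\hat\Psi_q(\theta)\lessapprox(X/q)(1+X\|\theta\|)^{-j}$. Write $f=F_1+F_2+F_3$, according as $q\le D$, $D<q\le X^{1/3}$ or $q>X^{1/3}$.

The transform $\hat F_1$ is negligible on $\fm$, so $F_1$ satisfies \eqref{goal}. For $i=2,3$ it suffices, by Cauchy--Schwarz, to save a power over $X$ in
\[
E_i=\sum_n\Big|\frac1H\sum_{h\in\cH}\omega_hF_i(n-h)\Big|^2,\qquad|\omega_h|=1.
\]
Distinct fractions with denominators at most $X^{1/3}$ are $X^{-2/3}$-separated. So, up to a negligible error,
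\[
\langle T_hF_2,F_2\rangle=\sum_{D<q\le X^{1/3}}c_q(h)\langle T_h\Psi_q,\Psi_q\rangle\lessapprox X\sum_{D<q\le X^{1/3}}\frac{(q,h)}{q^2}.
\]
This is $\lessapprox X/D$ for $0<|h|\le2X$, and $\lessapprox X$ for $h=0$. Thus $E_2\lessapprox X/D+X/H$.

Finally, an interval of length $1/X$ contains $O(1+Q^2/X)$ reduced fractions with denominator in $(Q,2Q]$. Hence
\[
\sup|\hat F_3|\lessapprox\max_{X^{1/3}\le Q\ll X^{2/3}}\frac XQ\Big(1+\frac{Q^2}X\Big)\ll X^{2/3},
\]
and Parseval's identity gives $E_3\lessapprox X^{4/3}/H\le X^{1-\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
The left side of \eqref{asymp} is $\int_0^1|S(\theta)|^2e(-h\theta)\,d\theta$. Take $\cE$ from Proposition \ref{minor}. It remains to evaluate the integral over $\fM$ when $X/\cL\le|h|\le X$.

First we deal with overlaps. Let $q'<q$ lie in $\cQ$. The arc about $a/q$ can meet $\fM_{q'}$ only if $0<\|aq'/q\|\le2U/X$, and this holds for at most $4qU/X$ residues $a$. By Lemma \ref{approx} and \eqref{onearc},
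\[
\int_{\fM_q\cap\fM_{q'}}|S|^2\lessapprox X^{1-\eta_2/32}+UX^{20\eta_2}\ll X^{1-\eta_2/32}.
\]
By Lemma \ref{approx} and Cauchy--Schwarz, replacing $|S|^2$ by $|S_{q,\eta_2}|^2$ on $\fM_q$ costs $\lessapprox X^{1-\eta_2/64}$. Since $|\cQ|\ll X^{31\eta_1}$, we obtain
\[
\int_\fM|S(\theta)|^2e(-h\theta)\,d\theta=\sum_{z,z'\in\cZ(\eta_2)}\nu_z\nu_{z'}W(z,z')+O(X^{1-\eta_1}),
\]
where
\[
W(z,z')=\sum_{\substack{q\in\cQ\\ [r,r']\mid q}}\frac{G_q(\bar\chi)\overline{G_q(\bar\chi')}}{\varphi(q)^2}\sum_{\substack{a\bmod q\\(a,q)=1}}\chi\bar\chi'(a)e\Big(\frac{-ah}q\Big)\int_{-\Xi_q}^{\Xi_q}I_\rho(\xi)\overline{I_{\rho'}(\xi)}e(-h\xi)\,d\xi.
\]

In $W(z_0,z_0)$ the coefficient of the integral is $\mu^2(q)c_q(h)/\varphi(q)^2$. The sum of these coefficients over all $q\ge1$ is $\fS(h)$, and their absolute values sum to $\lessapprox1/D$ over $q>D$. For $q\le D$ the integral may be extended to $\mathbb R$ with negligible error. By Plancherel's theorem, $W(z_0,z_0)$ is therefore the main term of \eqref{asymp}, up to $O(X^{1-\eta_1})$.

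For the other pairs, put $\fq(z)=r(1+|\gamma|)$. We claim that
\begin{equation}\label{W}
W(z,z')\ll\cL^4X^{\beta+\beta'-1}\max\Big(\frac{\fq(z)}{(r,h)},\frac{\fq(z')}{(r',h)}\Big)^{-1/2}.
\end{equation}
The evaluation of Gauss sums \cite[Lemma 5.4]{MV75} bounds the sum over $a$ by
\[
\sqrt{q\,(q,h)}\le q\max\Big(\frac r{(r,h)},\frac{r'}{(r',h)}\Big)^{-1/2}.
\]
Also $\sum_{q\le X,\ [r,r']\mid q}q\sqrt{rr'}/\varphi(q)^2\ll\cL^2$. So \eqref{W} will follow once we bound the integral by $O(\cL^2X^{\beta+\beta'-1}T^{-1/2})$, where $T=1+\max(|\gamma|,|\gamma'|)$. The integral equals
\begin{equation}\label{kernel}
\int_{-X}^XC(y)\frac{\sin(2\pi\Xi_q(y-h))}{\pi(y-h)}dy,
\end{equation}
where
\[
C(y)=\int w\Big(\frac{x+y}X\Big)w\Big(\frac xX\Big)(x+y)^{\rho-1}x^{\overline{\rho'}-1}dx.
\]
Substitute $x=Xv$ and $y=Xy_0$. The phase in $C(y)$ has derivative
\[
\frac{(\gamma-\gamma')v-\gamma'y_0}{v(v+y_0)}.
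\]
Put $\lambda=1+\max(|\gamma-\gamma'|,|\gamma'y_0|)\gg T|y_0|$. Outside an interval of length $O(\lambda^{-1/2})$, this derivative has size $\gg\lambda^{1/2}$, and it is monotone on $O(1)$ pieces. The first derivative test gives
\[
C(y)\ll X^{\beta+\beta'-1}(T|y|/X)^{-1/2}.
\]
The kernel in \eqref{kernel} is $\ll\min(1,|y-h|^{-1})$. Treating $|y|\le|h|/2$ and $|y|>|h|/2$ separately, we find that \eqref{kernel} is $\ll\cL X^{\beta+\beta'-1}(T|h|/X)^{-1/2}$. As $|h|\ge X/\cL$, this proves \eqref{W}.

Let $B=\max(2A,1/\eta_2)$. For each $z\in\cZ(\eta_2)$ with $\fq(z)>\cL^B$, place in $\cR$ all divisors of $r$ which exceed $\fq(z)^{1-50\eta_2}$. Each $z$ supplies at most $\fq(z)^{50\eta_2}$ integers, all larger than $\fq(z)^{1/2}$. So $\cR\subset[\cL^A,X]$, and \eqref{few} gives
\[
|\cR\cap[1,R]|\ll R^{120\eta_2}=R^{3\eps/5}.
\]
Since this set is empty for $R<\cL^A$, its size is at most $R^\eps$ once $X$ is large.

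Suppose that $h$ has no divisor in $\cR$. Then $\fq(z)/(r,h)\ge\fq(z)^{50\eta_2}$ whenever $\fq(z)>\cL^B$. For $R\ge\cL^B$, the pairs with $R<\max(\fq(z),\fq(z'))\le2R$ therefore contribute
\[
\ll\cL^4XR^{20\eta_2-25\eta_2},
\]
by \eqref{few} and \eqref{W}. The sum over dyadic $R$ is $O(X\cL^{4-5B\eta_2})=O(X/\cL)$.

There remain $\cL^{O(1)}$ pairs other than $(z_0,z_0)$, with $\fq(z),\fq(z')\le\cL^B$. Each involves a zero, whose real part is at most $1-\cL^{-1/2}$ by the classical zero-free region and Siegel's theorem. By \eqref{W} these pairs contribute $\ll X\cL^{O(1)}\exp(-\cL^{1/2})$. This completes the proof.
\end{proof}

\end{document}
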